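\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\Pbar}{\overline{P}}
\newcommand{\sfC}{\mathsf{C}}
\newcommand{\sfD}{\mathsf{D}}
\newcommand{\TV}{\mathsf{TV}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{A short proof of approximate independence\\ for permutation mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Han and Niles-Weed proved three upper bounds on the $\chi^2$ divergence between a permutation mixture and the i.i.d.\ law with the same marginals. The difficult one is quadratic in the $\chi^2$ capacity, and its known proofs pass through delicate Maclaurin-type inequalities for vectors that sum to zero. We show that no such inequality is needed. Once the components of the mixture are dilated away from their mean, all three bounds follow from a single application of the AM--GM inequality to a Gaussian moment. The proof is self-contained and lowers the constant in the quadratic bound from $10$ to $4$. It also gives short proofs of the accompanying results on marginals and on neighboring mixtures.
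\end{abstract}

\section{Introduction}
Arrange $n/2$ copies of $+\mu$ and $n/2$ copies of $-\mu$ in a uniformly random order, and observe each through independent standard Gaussian noise. Can one tell that the signs were exactly balanced, and not chosen by independent coin flips? Han and Niles-Weed~\cite{HNW24} showed that for $\mu\le1$ the $\chi^2$ divergence between these two experiments is $O(\mu^4)$, uniformly in $n$. The exponent is the subtle point. Several natural arguments give $\mu^2$ at best, because they lose track of the fact that the two experiments have the same marginals.

The same difficulty arises in general. Let $\calP$ be a family of probability measures on a common space, let $P_1,\dots,P_n\in\calP$, and let $\pi$ be a uniformly random permutation of $[n]$. The \emph{permutation mixture} and its i.i.d.\ counterpart are
\[
\bP_n=\bE_\pi\Big[\bigotimes_{i=1}^nP_{\pi(i)}\Big],\qquad
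\bQ_n=\Pbar^{\otimes n},\qquad\text{where }\Pbar=\frac1n\sum_{i=1}^nP_i .
\]
Write $\chi^2(P\|Q)=\int(\rmd P-\rmd Q)^2/\rmd Q$ and $H^2(P,Q)=\int(\sqrt{\rmd P}-\sqrt{\rmd Q})^2$. The bounds of~\cite{HNW24} involve three parameters of $\calP$, none of which depends on $n$.

\begin{definition}
The $\chi^2$ channel capacity, $\chi^2$ diameter, and maximum $H^2$ singularity of $\calP$ are
\begin{gather*}
\sfC=\sup_{\nu}\,\bE_{P\sim\nu}\big[\chi^2(P\,\|\,\bE_{P'\sim\nu}[P'])\big],\qquad
\sfD=\sup_{P,Q\in\calP}\chi^2(P\|Q),\\
\Delta=\sup_{P,Q\in\calP}\Big(1-\frac{H^2(P,Q)}2\Big)^{-2},
\end{gather*}
respectively, where $\nu$ ranges over priors on $\calP$.
\end{definition}

Our purpose is to give a short proof of the following statement. It is the main theorem of Han and Niles-Weed~\cite[Theorem 1.2]{HNW24}, with their constant $10$ in~\eqref{eq:main1} replaced by $4$.

\begin{thm}\label{thm:main}
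Let $n\ge1$ and $P_1,\dots,P_n\in\calP$.
\begin{enumerate}
\item If $\sfC<\infty$, then
\begin{equation}\label{eq:main1}
\chi^2(\bP_n\|\bQ_n)\le4\sum_{\ell=2}^n\sfC^\ell .
\end{equation}
\item If $\sfC<\infty$ and $\Delta<\infty$, then
\begin{equation}\label{eq:main2}
\chi^2(\bP_n\|\bQ_n)\le(e\Delta)^{\sfC}-1 .
\end{equation}
\item If $\sfD<\infty$, then
\begin{equation}\label{eq:main3}
\chi^2(\bP_n\|\bQ_n)\le(1+\sfD)^{1+\sfC}-1 .
\end{equation}
\end{enumerate}
\end{thm}

Since $\bP_1=\bQ_1$, we assume $n\ge2$ from now on. Two companion theorems of~\cite{HNW24} were also derived from inequalities for elementary symmetric polynomials, and they too can be proved without them.

\paragraph{Marginals.} Let $\bP_{k,n}$ and $\bQ_{k,n}$ be the laws of the first $k$ coordinates under $\bP_n$ and $\bQ_n$. The following de Finetti-type result is \cite[Theorem 1.4]{HNW24}, with $4$ in place of $20$.

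\begin{thm}\label{thm:marginal}
For $1\le k\le n$,
\[
\chi^2(\bP_{k,n}\|\bQ_{k,n})\le\frac{k^2}{n^2}\cdot
\begin{cases}
4\sfC^2&\text{if }\sfC\le\frac n{2k},\\
(e\Delta)^{\sfC}-1&\text{if }\sfC,\Delta<\infty .
\end{cases}
\]
\end{thm}

\paragraph{Changing one component.} Let $\bP_n'$ be the permutation mixture of $P_1',P_2,\dots,P_n$, where $P_1'\in\calP$. The next result sharpens \cite[Theorem 1.5]{HNW24}, in which the right-hand side is $3\sfD(e\Delta)^{3\sfC}/n$.

\begin{thm}\label{thm:neighbor}
If $\sfD<\infty$ and $R=\frac1{n-1}\sum_{i=2}^nP_i$, then
\[
\TV(\bP_n,\bP_n')^2\le\frac14\int\frac{(\rmd\bP_n-\rmd\bP_n')^2}{\rmd R^{\otimes n}}\le\frac{\sfD\,(e\Delta)^{2\sfC}}n .
\]
\end{thm}

\subsection{Notation}
We write $[n]=\{1,\dots,n\}$, $S_n$ for the symmetric group, $\one$ for the all-ones vector, $J=\one\one^\top$, and $\TV(P,Q)=\frac12\int|\rmd P-\rmd Q|$. The elementary and complete homogeneous symmetric polynomials are
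\[
e_\ell(x)=\sum_{i_1<\dots<i_\ell}x_{i_1}\cdots x_{i_\ell},\qquad
h_\ell(x)=\sum_{i_1\le\dots\le i_\ell}x_{i_1}\cdots x_{i_\ell},\qquad e_0=h_0=1 .
\]
A standard complex normal variable $\xi\sim\CN(0,1)$ has independent $\mathcal N(0,\frac12)$ real and imaginary parts. Its law is rotation invariant and $|\xi|^2$ is exponential with mean one, so for integers $a,b\ge0$,
\begin{equation}\label{eq:moments}
\bE\big[\xi^a\bar\xi^{\,b}\big]=\begin{cases}a!&\text{if }a=b,\\0&\text{otherwise.}\end{cases}
\end{equation}

\subsection{Proof techniques}
Han and Niles-Weed use two separate arguments. The shorter one writes $1+\chi^2(\bP_n\|\bQ_n)$ as a Gaussian moment and applies AM--GM. This gives~\eqref{eq:main2} and~\eqref{eq:main3}, but the resulting estimate is linear in $\sfC$ for small $\sfC$. The longer one reaches the quadratic bound~\eqref{eq:main1} by estimating each term of an orthogonal expansion.

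We observe that the longer argument can be dropped. Replace each $P_i$ by
\[
\Pbar+\sqrt t\,(P_i-\Pbar),
\]
and let $F(t)$ be the second moment of the resulting likelihood ratio, so that $F(1)=1+\chi^2(\bP_n\|\bQ_n)$. For $t>1$ the new components may be signed measures, but the AM--GM estimate does not use their positivity. It shows that $F(t)\le2$ up to $t=1/(2\sfC)$. On the other hand, $F$ is a polynomial with nonnegative coefficients, constant term $1$, and no linear term. Hence
\[
F(1)-1\le\frac{F(t)-1}{t^2}\qquad\text{for }t\ge1 .
\]
For $0<\sfC\le\frac12$, the choice $t=1/(2\sfC)$ gives $\chi^2(\bP_n\|\bQ_n)\le4\sfC^2$. For larger $\sfC$, the linear term is harmless.

\subsection{Related work}
Dimension-free comparisons of $\bP_n$ and $\bQ_n$ were obtained in special cases by Ding~\cite{Din22} and by Tang and Polyanskiy~\cite{TP23}, and in general in~\cite{HNW24}. Liang and Han~\cite{LH25} refined the bounds for large $\sfC$ through a closer study of the eigenvalues that appear below. Related approximations of permanents are due to Bobkov~\cite{Bob05} and Roos~\cite{Roo15}.

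We know of two proofs of a bound of the form~\eqref{eq:main1}. Both rest on the inequality
\begin{equation}\label{eq:esp}
|e_\ell(x)|^2\le K\binom n\ell\qquad\text{whenever }\sum_{i=1}^nx_i=0\text{ and }\sum_{i=1}^n|x_i|^2=n .
\end{equation}
In~\cite{HNW24}, Banach's theorem on symmetric multilinear forms~\cite{Ban38} reduces the problem to~\eqref{eq:esp} for real $x$. Lagrange multipliers and a property of real-rooted polynomials reduce it further to vectors taking two values, and a saddle point analysis gives $K=10$. More recently, Han and Niles-Weed~\cite{HNW26} proved~\eqref{eq:esp} for complex $x$ with $K=24$, using a contour integral and sublevel estimates from a Remez-type inequality. They combine this with the Gaussian representation, which avoids Banach's theorem. Our proof uses the Gaussian representation and no form of~\eqref{eq:esp}.

The ingredients that remain all appear in~\cite{HNW24}, and we prove each of them below. Lemma~\ref{lem:wick} corresponds to their Lemmas 5.1 and 5.4. It is a form of the Isserlis--Wick formula~\cite{Iss18}, applied to permanents in~\cite{Gur03,AGOS17}. The expansion~\eqref{eq:expand} and the AM--GM estimate~\eqref{eq:amgm} correspond to their Lemmas 5.7 and 5.3. Our deduction of~\eqref{eq:main2} and~\eqref{eq:main3} follows theirs, except that the spectral gap comes from Doeblin's minorization argument. The polynomial $F$ is used in~\cite{HNW24} to identify coefficients, and in~\cite{HNW26} at $t=k/n\le1$ to treat marginals. The new step is to evaluate $F$ at $t>1$ and combine~\eqref{eq:expand} with~\eqref{eq:amgm}. The underlying principle is that of the Schwarz lemma.

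\subsection{Organization}
Section~\ref{sec:proof} contains the entire proof of Theorem~\ref{thm:main}. Section~\ref{sec:discussion} records a spectral refinement and the limits of the method. Theorems~\ref{thm:marginal} and~\ref{thm:neighbor} are proved in Appendix~\ref{sec:deferred}.

\section{Upper bound via dilation}\label{sec:proof}
Let $f_i=\rmd P_i/\rmd\Pbar\in[0,n]$ and $g_i=f_i-1$, so that $\sum_ig_i=0$. With inner products taken in $L^2(\Pbar)$, define the $n\times n$ matrix $B$ by
\[
B_{ij}=\frac{\ip{g_i}{g_j}}n=\frac{\ip{f_i}{f_j}-1}n .
\]
It is positive semidefinite, and $B\one=0$. Let $\lambda=(\lambda_1,\dots,\lambda_n)$ be its eigenvalues. Its trace satisfies
\begin{equation}\label{eq:trace}
\tau:=\sum_{k=1}^n\lambda_k=\frac1n\sum_{i=1}^n\chi^2(P_i\|\Pbar)\le\min\{\sfC,\sfD\},
\end{equation}
by the definition of $\sfC$ and the convexity of $Q\mapsto\chi^2(P_i\|Q)$.

\subsection{Divergence as a Gaussian moment}

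\begin{lemma}\label{lem:wick}
Let $Q$ be a probability measure and let $u_1,\dots,u_n\in L^2(Q)$ be real. Let $Z_1,\dots,Z_n$ be linear combinations of i.i.d.\ $\CN(0,1)$ variables with $\bE[Z_i\bar Z_j]=\ip{u_i}{u_j}_{L^2(Q)}$. Then
\[
\int\Big(\bE_\pi\prod_{i=1}^nu_{\pi(i)}(x_i)\Big)^2\,Q^{\otimes n}(\rmd x)=\frac1{n!}\,\bE\prod_{i=1}^n|Z_i|^2 .
\]
\end{lemma}

\begin{proof}
Expanding the square shows that the left-hand side is $\frac1{n!}\sum_{\sigma\in S_n}\prod_i\ip{u_i}{u_{\sigma(i)}}$. Since $\bE[Z_iZ_j]=0$, the Gaussian moment generating function is
\[
\bE\exp\Big(\sum_i\alpha_iZ_i+\sum_j\beta_j\bar Z_j\Big)=\exp\Big(\sum_{i,j}\alpha_i\beta_j\ip{u_i}{u_j}\Big).
\]
Comparing coefficients of $\alpha_1\cdots\alpha_n\beta_1\cdots\beta_n$ gives $\bE\prod_i|Z_i|^2=\sum_{\sigma\in S_n}\prod_i\ip{u_i}{u_{\sigma(i)}}$.
\end{proof}

Let $\xi,\zeta_1,\dots,\zeta_n$ be i.i.d.\ $\CN(0,1)$. Write $B=U\Lambda U^\top$ with $U$ orthogonal and $\Lambda=\mathrm{diag}(\lambda)$, and set $W=\sqrt n\,U\Lambda^{1/2}\zeta$. Then $\bE[W_i\overline{W}_j]=\ip{g_i}{g_j}$, and in particular $\bE|\sum_iW_i|^2=0$. Thus, almost surely,
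\begin{equation}\label{eq:W}
\sum_{i=1}^nW_i=0,\qquad V:=\frac1n\sum_{i=1}^n|W_i|^2=\sum_{k=1}^n\lambda_k|\zeta_k|^2 .
\end{equation}
For $t\ge0$, define
\[
F(t)=\frac1{n!}\,\bE\prod_{i=1}^n\big|\xi+\sqrt t\,W_i\big|^2 .
\]
The likelihood ratio $\rmd\bP_n/\rmd\bQ_n$ equals $\bE_\pi\prod_if_{\pi(i)}(x_i)$, so Lemma~\ref{lem:wick} with $u_i=f_i$ and $Z_i=\xi+W_i$ gives
\begin{equation}\label{eq:F1}
F(1)=1+\chi^2(\bP_n\|\bQ_n).
\end{equation}

\subsection{A key inequality}

\begin{lemma}\label{lem:key}
For every $t\ge1$,
\[
\chi^2(\bP_n\|\bQ_n)\le\frac1{t^2}\sum_{\ell=1}^nt^\ell h_\ell(\lambda).
\]
\end{lemma}

\begin{proof}
We have $\prod_i(\xi+\sqrt t\,W_i)=\sum_{\ell=0}^nt^{\ell/2}e_\ell(W)\,\xi^{n-\ell}$. The powers of $\xi$ are orthogonal by~\eqref{eq:moments} and independent of $W$, and $e_1(W)=0$ by~\eqref{eq:W}. Therefore, for all $t\ge0$,
\begin{equation}\label{eq:expand}
F(t)=1+\sum_{\ell=2}^nt^\ell\,\frac{(n-\ell)!}{n!}\,\bE|e_\ell(W)|^2 .
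\end{equation}
In particular, $(F(t)-1)/t^2$ is nondecreasing on $(0,\infty)$.

Next, \eqref{eq:W} shows that the $n$ numbers $|\xi+\sqrt t\,W_i|^2$ have average $|\xi|^2+tV$. Hence, for all $t\ge0$,
\begin{equation}\label{eq:amgm}
F(t)\overset{\rm(a)}\le\frac1{n!}\,\bE\big(|\xi|^2+tV\big)^n
\overset{\rm(b)}=\sum_{\ell=0}^n\frac{t^\ell\,\bE V^\ell}{\ell!}
\overset{\rm(c)}=\sum_{\ell=0}^nt^\ell h_\ell(\lambda).
\end{equation}
Here (a) is AM--GM, and (b) is the binomial theorem with $\bE|\xi|^{2(n-\ell)}=(n-\ell)!$. For (c), expand $V^\ell$ by the multinomial theorem: the moments $\bE|\zeta_k|^{2m}=m!$ cancel the denominators of the multinomial coefficients.

For $t\ge1$, monotonicity and~\eqref{eq:F1} give $\chi^2(\bP_n\|\bQ_n)\le(F(t)-1)/t^2$, and~\eqref{eq:amgm} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\paragraph{The first bound.} Note that $h_\ell(\lambda)\le\tau^\ell$. If $0<\tau\le\frac12$, Lemma~\ref{lem:key} with $t=1/(2\tau)$ gives
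\[
\chi^2(\bP_n\|\bQ_n)\le4\tau^2\sum_{\ell=1}^n2^{-\ell}\le4\tau^2 .
\]
Otherwise $\tau\le2\tau^2$, and $t=1$ gives $\chi^2(\bP_n\|\bQ_n)\le\sum_{\ell=1}^n\tau^\ell\le3\sum_{\ell=2}^n\tau^\ell$. Since $\tau\le\sfC$, \eqref{eq:main1} follows in both cases.

\paragraph{The second and third bounds.} If $\Delta=1$, all members of $\calP$ coincide and there is nothing to prove. So let $1<\Delta\le M<\infty$, and put $\rho=1-1/M$. By Cauchy--Schwarz,
\[
\ip{f_i}{f_j}\ge\Big(\int\sqrt{f_if_j}\,\rmd\Pbar\Big)^2=\Big(1-\frac{H^2(P_i,P_j)}2\Big)^2\ge\frac1M .
\]
Thus the symmetric matrix $B+\frac\rho nJ$ has nonnegative entries. Its rows sum to $\rho$, so its eigenvalues are at most $\rho$. As $J$ is positive semidefinite, every $\lambda_k$ lies in $[0,\rho]$. On this interval, convexity of $x\mapsto-\log(1-x)$ gives $(1-x)^{-1}\le M^{x/\rho}$. Lemma~\ref{lem:key} with $t=1$ now yields
\begin{equation}\label{eq:product}
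1+\chi^2(\bP_n\|\bQ_n)\le\sum_{\ell=0}^\infty h_\ell(\lambda)=\prod_{k=1}^n\frac1{1-\lambda_k}\le M^{\tau/\rho}=M^{\tau}\cdot M^{\tau/(M-1)} .
\end{equation}
For~\eqref{eq:main2}, take $M=\Delta$ and use $M^{1/(M-1)}\le e$ and $\tau\le\sfC$. For~\eqref{eq:main3}, take $M=1+\sfD$ and use both bounds in~\eqref{eq:trace}. This last choice satisfies $M\ge\Delta$, because for $P,Q\in\calP$ and $r=\rmd P/\rmd Q$, Jensen's inequality gives
\[
1-\frac{H^2(P,Q)}2=\bE_P\big[r^{-1/2}\big]\ge(\bE_P[r])^{-1/2}=\big(1+\chi^2(P\|Q)\big)^{-1/2}.
\]
This proves Theorem~\ref{thm:main}.\qed

\section{Discussion}\label{sec:discussion}

\subsection{A unified spectral bound}
One application of the complex case of~\eqref{eq:esp} in~\cite[Corollary 1.4]{HNW26} is a single estimate that is quadratic for small $\tau$ and remains useful for large $\tau$. Lemma~\ref{lem:key} gives this as well, with $8$ in place of $24$.

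\begin{corollary}
If $\max_k\lambda_k<1$, then
\[
\chi^2(\bP_n\|\bQ_n)\le8\sum_{\ell=2}^nh_\ell(\lambda)\le8\Big(\prod_{k=1}^n\frac1{1-\lambda_k}-1-\sum_{k=1}^n\lambda_k\Big).
\]
\end{corollary}

\begin{proof}
We have $\tau^2\le2h_2(\lambda)$. If $0<\tau\le\frac12$, Section~\ref{sec:main} bounds the divergence by $4\tau^2\le8h_2(\lambda)$. Otherwise $h_1(\lambda)=\tau\le2\tau^2\le4h_2(\lambda)$, and Lemma~\ref{lem:key} with $t=1$ suffices. The second inequality follows from the product formula in~\eqref{eq:product}.
\end{proof}

\subsection{Limits of the method}
The best constant in~\eqref{eq:main1} lies between $1$ and $4$. Indeed, if $n=2$ and $\calP$ consists of two mutually singular measures $P_1,P_2$, then $\sfC=\chi^2(\bP_2\|\bQ_2)=1$. We do not determine this constant.

The argument is short because it estimates values of $F$ and not its individual coefficients. For the same reason it does not prove~\eqref{eq:esp}, which is of interest in its own right. Nor does it give the bound in terms of $\sum_k\lambda_k^2$ that~\cite{HNW26} derives from a separate inequality for matrices.

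\appendix
\section{Deferred proofs}\label{sec:deferred}

\subsection{Proof of Theorem~\ref{thm:marginal}}
For $S\subseteq[n]$, let $\phi_S(x)=\bE_\pi\prod_{i\in S}g_{\pi(i)}(x_i)$. Each $g_j$ has mean zero under $\Pbar$, so these functions are orthogonal in $L^2(\bQ_n)$. By symmetry, $\|\phi_S\|^2=:r_{|S|}$ depends only on $|S|$. Lemma~\ref{lem:wick} with $u_i=1+\sqrt t\,g_i$ gives
\[
F(t)=\Big\|\sum_{S\subseteq[n]}t^{|S|/2}\phi_S\Big\|^2=\sum_{\ell=0}^n\binom n\ell r_\ell\,t^\ell .
\]
Integrating out the last $n-k$ coordinates of $\rmd\bP_n/\rmd\bQ_n=\sum_{S\subseteq[n]}\phi_S$ leaves $\sum_{S\subseteq[k]}\phi_S$. Since $\binom k\ell\le(k/n)^\ell\binom n\ell$, we obtain, as in~\cite{HNW24,HNW26},
\[
\chi^2(\bP_{k,n}\|\bQ_{k,n})=\sum_{\ell=1}^k\binom k\ell r_\ell\le F(k/n)-1 .
\]
By~\eqref{eq:expand}, the right-hand side is at most $\frac{k^2}{n^2}\cdot\frac{F(t)-1}{t^2}$ for every $t\ge k/n$. The case $\sfC=0$ is trivial. For the first bound take $t=1/(2\sfC)$, where $F(t)\le2$ by~\eqref{eq:amgm}. For the second take $t=1$ and apply~\eqref{eq:main2}.\qed

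\subsection{Proof of Theorem~\ref{thm:neighbor}}
The first inequality is Cauchy--Schwarz. For the second we may assume $\Delta>1$. Apply the construction of Section~\ref{sec:proof} to the $n-1$ measures $P_2,\dots,P_n$, whose mean is $R$. This gives $f_i,g_i,W_i$ for $2\le i\le n$, and $V=\sum_{k=1}^{n-1}\lambda_k|\zeta_k|^2$. The eigenvalue estimate in~\eqref{eq:product} shows that
\[
\Pi:=\prod_{k=1}^{n-1}\frac1{1-\lambda_k}\le(e\Delta)^{\sfC}.
\]

Let $u=\rmd(P_1-P_1')/\rmd R$. Then $\ip u1=0$ in $L^2(R)$, and $\|u\|\le2\sqrt{\sfD}$ by the triangle inequality and convexity. The map $g_i\mapsto W_i$ extends to a linear isometry on the real span of $g_2,\dots,g_n$. Extend it to $u$ by sending the component of $u$ orthogonal to this span to a multiple of a new independent variable $\zeta_0\sim\CN(0,1)$. The image of $u$ is then $Y=\sum_{k=0}^{n-1}c_k\zeta_k$ with real $c_k$, where $\sum_kc_k^2=\|u\|^2$ and $\bE[Y\overline{W}_i]=\ip u{g_i}=\ip u{f_i}$.

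The density of $\bP_n-\bP_n'$ with respect to $R^{\otimes n}$ is $\bE_\pi\prod_iu_{\pi(i)}(x_i)$, where $(u_1,\dots,u_n)=(u,f_2,\dots,f_n)$. Lemma~\ref{lem:wick}, followed by steps (a) and (b) of~\eqref{eq:amgm} conditionally on $\zeta$, gives
\[
\int\frac{(\rmd\bP_n-\rmd\bP_n')^2}{\rmd R^{\otimes n}}
=\frac1{n!}\,\bE\Big[|Y|^2\prod_{i=2}^n|\xi+W_i|^2\Big]
\le\frac1n\,\bE\Big[|Y|^2\sum_{\ell=0}^{n-1}\frac{V^\ell}{\ell!}\Big]
\le\frac1n\,\bE\big[|Y|^2e^V\big].
\]
The cross terms of $|Y|^2$ contribute nothing, by rotation invariance of each $\zeta_k$. The variables $|\zeta_k|^2$ are independent standard exponentials, so with $\lambda_0=0$,
\[
\bE\big[|Y|^2e^V\big]=\Pi\sum_{k=0}^{n-1}\frac{c_k^2}{1-\lambda_k}\le\Pi^2\|u\|^2\le4\sfD\,(e\Delta)^{2\sfC}.
\]
Combining the last two displays proves the theorem.\qed

\end{document}
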